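# The exact window of energies at which optimization algorithms can get stuck

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm that optimizes a complex landscape stops at a local optimum, whose energy depends on the algorithm. Counting marginal optima has been proposed as a way to bracket this energy. Here we determine the possible energies exactly for the problem of maximizing a sum of squared random functions on a sphere. We prove that a Lipschitz algorithm can stop at an approximate local minimum of a given energy if and only if that energy is reachable in a six-dimensional control problem, whose Hamiltonian follows from finitely many algebraic equations. We assume nothing about marginality or replica symmetry breaking. The best energy in this window is set by an ordinary differential equation, and the worst obeys an explicit bound. The window is a single point exactly when the covariance is a monomial.

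---

Local search in a rugged landscape ends in a local optimum. In high dimension its energy is reproducible, but different algorithms reach different energies [1,2]. A theory that does not depend on the algorithm should therefore say both how well a search can do and how badly it can get stuck.

Kent-Dobias proposed an answer to both questions [1]. Algorithms are observed to end in marginal minima, so their energies should lie where the complexity of marginal minima is positive. He computed this range for a non-Gaussian model by the replica method [3] and found that it contains the results of two algorithms. The argument takes marginality as an empirical input and uses a replica ansatz. It is also loose, since a count cannot tell which of the existing minima can be found.

The best energy is now understood rigorously for algorithms that depend on their input in a Lipschitz way. Subag's Hessian descent [4] is optimal among them in the basic spherical spin glasses, and Huang and Sellke obtained a threshold formula for any number of species [5,6]. Montanari and Subag settled the minimization of a sum of squares [7,8]. Huang, Sellke and Sun characterized the outputs of such algorithms in perceptron models by a stochastic control problem [9].

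Less is known about the worst energy. In Gaussian models the rigorous bounds come from locating the shallowest local optima that exist [10,11], and gradient flow has been solved under an aging ansatz [12]. We know of no exact characterization, in a mixed model, of the local optima that algorithms can reach. We give one here for the model of Ref. [1]. Full proofs are in the Supplement.

Let $f(q)=\sum_{p\ge1}f_pq^p$ be a nonzero polynomial with $f_p\ge0$, and let $M/N\to\alpha>0$. Define

$$
V(x)=\sum_p\sqrt{f_p}\,J_p[x^{\otimes p}]\in\mathbb R^M,\qquad E(x)=-\tfrac12|V(x)|^2, \tag{1}
$$

where the tensors $J_p\in\mathbb R^M\otimes(\mathbb R^N)^{\otimes p}$ have independent centered Gaussian entries of variance $1/N$. We minimize $E$ on the unit sphere. This is the energy density tabulated in Ref. [1].

Write $D=\partial V$ and $\mu=x\cdot D^TV$. On the sphere, the gradient of $E$ is $\mu x-D^TV$. The Hessian is the tangential part of $\mu-K_0$, where $K_0=D^TD+V\cdot\partial\partial V$. At any point with $|x|^2=q$ and $|V|^2=s$, the bulk spectrum of $K_0$ ends at

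$$
\lambda(q,s)=\inf_{0<z<1/f'(q)}\Lambda(z;q,s),\qquad
\Lambda=\frac1z+sf''(q)z+\frac{\alpha f'(q)}{1-f'(q)z}. \tag{2}
$$

We call a point of the sphere an *$\epsilon$-minimum* if its gradient has norm at most $\epsilon$ and at most $\epsilon N$ Hessian eigenvalues lie below $-\epsilon$.

A *Lipschitz algorithm* maps $J$ and an independent random seed into the unit ball. For each seed it must be $L$-Lipschitz in the Euclidean norm of $J$, with $L$ arbitrary but independent of $N$. This is the type of class studied in Refs. [5–9]. Up to events of vanishing probability, it contains gradient descent, Langevin dynamics and message passing run for times independent of $N$.

To describe what these algorithms can do, we make the problem Gaussian by introducing $y\in\mathbb R^M$ and $\mathcal H(x,y)=y\cdot V(x)$. The gradient of $\mathcal H$ is $(g,V)$ with $g=D^Ty$. A stationary point of $E$ corresponds to $g=\mu x$ and $V=y$. Our order parameter is $S=(S^1,S^2)$, where $S^1$ is the Gram matrix of $(x,g)$ and $S^2$ is that of $(y,V)$. It has six components. It evolves as the disorder is gradually revealed, with $t\in[0,1]$ the revealed fraction of the variance.

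The allowed velocities of $S$ are fixed by a Hamiltonian $h(t,S,\pi)$, where $\pi=(\pi^1,\pi^2)$ is a pair of symmetric $2\times2$ matrices. Set

$$
Q^a=C^aS^a(C^a)^T,\qquad C^a=\begin{pmatrix}1&0\\ \pi^a_{12}&\pi^a_{22}\end{pmatrix}.
$$

Abbreviate $Q=Q^1$ and $P=Q^2$, and treat their eight entries as independent variables in

$$
\Xi=P_{22}f+(P_{11}Q_{22}+P_{12}Q_{21}+P_{21}Q_{12})f'+P_{11}Q_{12}Q_{21}f'', \tag{3}
$$

with $f$ and its derivatives evaluated at $Q_{11}$. For a pair $R=(R^1,R^2)$ of $2\times2$ matrices, let

$$
\Xi_R=\sum_{ij}\Big(R^1_{ij}\frac{\partial\Xi}{\partial Q_{ij}}+\alpha R^2_{ij}\frac{\partial\Xi}{\partial P_{ij}}\Big).
$$

Consider the equations

$$
R^a=R_0^a+tR_0^a\frac{\partial\Xi_R}{\partial Q^a}R^a,\qquad
R_0^a=\begin{pmatrix}0&0\\0&\pi^a_{22}\end{pmatrix}+\frac1{\eta-\pi^a_{11}}\begin{pmatrix}1&\pi^a_{12}\\ \pi^a_{12}&(\pi^a_{12})^2\end{pmatrix}. \tag{4}
$$

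Exactly one solution tends to $\operatorname{diag}(0,\pi^a_{22})$ as $\eta\to+\infty$. If it continues analytically to all $\eta>0$, set

$$
h(t,S,\pi)=\lim_{\eta\downarrow0}\Xi_R. \tag{5}
$$

Otherwise set $h=+\infty$. A Lipschitz path $S(t)$, $t\in[0,1]$, of pairs of positive definite matrices is *admissible* if, for almost every $t$,

$$
\sum_a\operatorname{Tr}\pi^a\dot S^a\le h(t,S,\pi)\quad\text{for all }\pi. \tag{6}
$$

**Theorem 1.** *For $E\le0$ the following are equivalent.*

*(A) For every $\epsilon>0$, some Lipschitz algorithm returns an $\epsilon$-minimum with energy within $\epsilon$ of $E$, with probability that does not tend to zero as $N\to\infty$.*

*(B) The same holds with probability tending to one.*

*(C) For every $\epsilon>0$, there are $\mu\ge\lambda(1,-2E)$ and an admissible path with $S^a_{22}(0)\le\epsilon$ for $a=1,2$ that ends within $\epsilon$ of*

$$
S^1=\begin{pmatrix}1&\mu\\ \mu&\mu^2\end{pmatrix},\qquad S^2=-2E\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{7}
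$$

We call the set $\mathcal W$ of these energies the *window*. Every energy outside it is ruled out, and every energy inside it is attained. It is therefore the tightest possible algorithm-independent bound for this class.

The idea of the proof is to reveal the disorder as a Brownian motion. The expected output of an algorithm is then a martingale. The Lipschitz condition spreads its increments over an extensive number of directions, so they see only bulk spectra. These spectra depend on $t$ and $S$ alone, at every point of the landscape, and Itô's formula gives (6). Conversely, each velocity allowed by (6) is approximately produced by noise filtered through a polynomial in the local derivatives of $\mathcal H$.

The use of optimal control follows Refs. [9,13], and Brownian revelation of the disorder appears in Ref. [9]. Uniform control of the Hessian goes back to Ref. [4]. The new step is to include the gradient in the state, so that stationarity becomes an endpoint condition.

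The window is compact. Call its edges $E_-\le E_+$. Let $s_*$ solve

$$
s_*'(q)=\lambda\big(q,s_*(q)\big),\qquad s_*(0)=0, \tag{8}
$$

and put $e_*[f]=\sqrt{s_*(1)}$, with $e_*[0]=0$.

**Theorem 2.**

*(i) $E_-=-\frac12e_*[f]^2$. No Lipschitz algorithm reaches a lower energy, whether or not it stops at a minimum.*

*(ii) If $-e^2/2\in\mathcal W$ with $e>0$, then for every $c>0$,*

$$
c\,\frac{\lambda(1,e^2)}{e}-e\le e_*[f^{[c]}],\qquad f^{[c]}(q)=\sum_p(cp-1)^2f_pq^p. \tag{9}
$$

*The left side decreases with $e$, so this bounds $E_+$ from above.*

*(iii) $E_+=E_-$ if and only if $f$ is a monomial. In every other case some Lipschitz algorithms end at strictly suboptimal marginal minima.*

Part (i) is the least new. Since $|V|=\max_{|y|=1}y\cdot V$, the value $E_-$ is implicit in the two-species variational formula of Ref. [6], and (8) mirrors the least-squares equation of Refs. [7,8]. We derive it directly from (6) because part (ii) needs it in explicit form.

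We now compare with Ref. [1], which studies $f(q)=\kappa q+(1-\kappa)q^2$. For $0<\kappa<1$, Eq. (8) can be integrated:

$$
E_-=-\frac{(2-\kappa)^2}{4(1-\kappa)}(1-u^2)\Big(1+\frac{\sqrt\alpha}{u}\Big)^2,\qquad
\log\frac{2-\kappa}{\kappa}=\int_u^1\frac{2(v^3+\sqrt\alpha)\,dv}{v\,(v^3+3\sqrt\alpha\,v^2-2\sqrt\alpha)}. \tag{10}
$$

Here $u$ lies between $1$ and the positive root of the cubic in the denominator. The table evaluates (10) at $\alpha=1/8$. Its last two columns are quoted from Ref. [1].

| $\kappa$ | exact $E_-$ | marginal-complexity bound | measured message passing |
|---|---|---|---|
| 1/15 | −1.390 | −1.398 | −1.3905(12) |
| 1/5 | −1.346 | −1.351 | −1.3452(12) |
| 2/5 | −1.261 | −1.263 | −1.2598(15) |

In these cases the lowest marginal minima predicted by the count are out of reach. The measured message-passing energies agree with $E_-$ within their errors.

For small $\kappa$ the gain is parametric. Theorem 2 gives

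$$
0<E_+-E_-\le C\kappa . \tag{11}
$$

Counting suggests a range of order $\sqrt\kappa$ instead. The reason is the identity $2s-\mu=\sqrt\kappa\,V\cdot J_1x$: displacing a marginal minimum by $\Delta E$ costs a complexity of order $\Delta E^2/\kappa$, out of a total of order one. This estimate of the count is heuristic, and no proof uses it. To the extent that it holds, the window is a vanishing fraction of the marginal range as $\kappa\to0$.

We have replaced a heuristic bracket on algorithmic performance by a necessary and sufficient condition, and the two ends of the window come from one control problem. Some questions remain. We have not solved that problem in closed form at $E_+$. The shortcut (9) ignores the vanishing of the gradient, and we do not claim that it is sharp or that it beats the count for all $\kappa$. We have not shown that $\mathcal W$ has no gaps. Finally, the theorems take $N\to\infty$ before $\epsilon\to0$, and they do not cover algorithms whose sensitivity grows with $N$.

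---

# Supplement

*This supplement proves Theorems 1 and 2 and derives Eqs. (10) and (11).*

## I. Uniform description of the landscape

Write $\tau=N^{-1}\operatorname{Tr}$. Constants $C$ do not depend on $N$, and "w.h.p." means with probability tending to one. Let $W(t)$ be a Brownian motion whose independent coordinates have variance $t/N$. It contains tensors $J(t)$ with $J(1)=J$, and finitely many auxiliary vectors in $\mathbb R^N$ and $\mathbb R^M$. Let $I_1,I_2$ project $\mathbb R^{N+M}$ onto its two blocks.

A *frame* is an orthonormal pair in $\mathbb R^N$ together with one in $\mathbb R^M$. Contracting $J_p(t)$ with frame vectors in all but two slots gives a matrix, which we place as a block in an $(N+M)$-square matrix. Let $\mathcal Y$ be the finite list of all these matrices, their transposes, and $I_1,I_2$.

**Lemma 1.** *The following hold w.h.p.*

*(a) All $J_p(t)$ have operator norm at most $C$ as multilinear forms. Their increments within the cells of any fixed grid of spacing $\delta$ have norm at most $C\sqrt\delta$.*

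*(b) For each noncommutative polynomial $F$, the trace $\tau F(\mathcal Y)$ converges uniformly in $t$ and in the frame. The limit is the one obtained for independent Gaussian blocks with entries of variance $t/N$.*

*Proof.* A contraction of $J_p(t)$ with fixed unit vectors is a Brownian motion of variance $t/N$. The reflection principle and a union bound over a net of size $e^{O(N)}$ give (a).

For (b), fix $t$ and the frame, and work in a basis containing the frame. Delete the rows and columns along frame vectors, which changes $\tau F$ by $O(1/N)$. Distinct contractions then use disjoint entries of $J$, so they are independent Gaussian matrices. Their normalized traces converge by Wick's theorem.

On the set where the tensor norms are at most $C$, the function $\tau F$ is $O(N^{-1/2})$-Lipschitz in $J$. Extend it with the same constant. Gaussian concentration bounds the probability of a deviation $\epsilon$ by $2e^{-\epsilon^2N^2/C}$. This beats a net of frames and times of size $e^{O(N)}$, and (a) controls the error between net points. ∎

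We write $\langle\cdot\rangle$ for the limit of $\tau(\cdot)$. By polynomial approximation, (b) extends to continuous functions of symmetric matrices. Because it is uniform, it applies to frames that depend on $J$.

Consider a matrix of derivatives of $\mathcal H$, evaluated at and contracted with vectors in the span of the frame. It is a linear combination of $\mathcal Y$, with coefficients polynomial in the coordinates of those vectors. Limiting traces of such matrices are therefore continuous functions of $t$ and of the inner products of the vectors.

For example, take a frame whose span contains $x$ and $V$. Then $K_0$ behaves as a Wishart matrix plus an independent GOE matrix of variance $sf''$. Adding their $R$-transforms shows that $z=\langle(\ell-K_0)^{-1}\rangle$ solves $\ell=\Lambda(z;q,s)$. The function $\Lambda$ is strictly convex in $z$, with minimizer $z_*$. The solution is the branch $z<z_*$, and the spectrum ends at $\lambda$. This is (2).

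Contracting $J_p$ in all but *one* slot defines a linear map from the space of $W$ into one of the two blocks. Let $\mathsf m_j$ list these maps, together with the maps that read off the auxiliary vectors. If $\mathsf m_j$ takes values in block $a(j)$, then by disjointness of entries

$$
\mathsf m_j\mathsf m_k^T=\delta_{jk}I_{a(j)} \tag{S1}
$$

up to terms of bounded rank and norm. Such terms do not affect limiting traces.

## II. Evolution of the state

### A. Itô's formula

Let $X=(x,y)$ be a martingale with $dX=\Sigma\,dW$ and $\|\Sigma\|\le L$. Let $\mathcal H_t$ be built from $J(t)$, and put

$$
G=\partial\mathcal H_t(X)+G_0,
$$

where $G_0$ is a bounded vector that is constant in time. Let $S^a$ be the Gram matrix of $(I_aX,I_aG)$. With $\Pi_{ij}=\sum_a\pi^a_{ij}I_a$,

$$
\pi\cdot S:=\sum_a\operatorname{Tr}\pi^aS^a=X^T\Pi_{11}X+2X^T\Pi_{12}G+G^T\Pi_{22}G.
$$

Define $U=\Pi_{12}X+\Pi_{22}G$, $A=\partial\partial\mathcal H_t$ and $B=\partial^3\mathcal H_t[U]$. With $X$ and $U$ held fixed, let $\mathsf n$ and $\mathsf n'$ be the linear maps $J\mapsto\partial\mathcal H$ and $J\mapsto\partial\partial\mathcal H\,U$. Both are linear combinations of the $\mathsf m_j$, for any frame whose span contains the blocks of $X$ and $G$.

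Since $G$ is affine in $J$, Itô's formula gives

$$
dG=(A\Sigma+\mathsf n)\,dW+\beta\,dt,\qquad U\cdot\beta=\tfrac12\tau(\Sigma^TB\Sigma)+\tau(\Sigma^T\mathsf n').
$$

The drift $v_N$ of $S$ therefore satisfies

$$
\pi\cdot v_N=\tau\big(\Sigma^TK\Sigma+2\Sigma^TT+\mathsf n^T\Pi_{22}\mathsf n\big), \tag{S2}
$$

where

$$
K=\Pi_{11}+\Pi_{12}A+A\Pi_{12}+A\Pi_{22}A+B,\qquad T=(\Pi_{12}+A\Pi_{22})\mathsf n+\mathsf n'.
$$

As long as $X$ and the tensor norms are bounded, $v_N$ is bounded and the martingale part of $S$ has quadratic variation $O(1/N)$. Stopping when those bounds fail and applying Doob's inequality gives

$$
\sup_t\Big|S(t)-S(0)-\int_0^tv_N\,dt'\Big|\to0\quad\text{in probability.} \tag{S3}
$$

### B. Evaluation of the Hamiltonian

**Lemma 2.** *If the limiting spectrum of $K$ lies in $(-\infty,0]$, then*

$$
h=\langle\mathsf n^T\Pi_{22}\mathsf n\rangle+\lim_{\eta\downarrow0}\langle T^T(\eta-K)^{-1}T\rangle. \tag{S4}
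$$

*Otherwise $h=+\infty$.*

*Proof.* Regard $\mathcal F=U\cdot\partial\mathcal H_t(X)$ as a Gaussian function of independent vectors $X=(x,y)$ and $U=(u,w)$. Explicitly, $\mathcal F=y\cdot Du+w\cdot V$. Differentiating the covariance of $V$ shows that $\mathcal F$ has covariance $t\,\Xi/N$. In this covariance $Q$ holds the overlaps of $(x,u)$ with $(x',u')$, and $P$ those of $(y,w)$ with $(y',w')$. At coinciding points they equal $C^aS^a(C^a)^T$.

The Hessian of $\mathcal F$ is $\mathsf L$ below. For invertible $\Pi_{22}$, also define $Z$:

$$
\mathsf L=\begin{pmatrix}B&A\\A&0\end{pmatrix},\qquad
Z=\begin{pmatrix}\eta-\Pi_{11}+\Pi_{12}^2\Pi_{22}^{-1}&-\Pi_{12}\Pi_{22}^{-1}\\-\Pi_{12}\Pi_{22}^{-1}&\Pi_{22}^{-1}\end{pmatrix}.
$$

The Schur complement of the lower block of $Z-\mathsf L$ is $\eta-K$. Hence

$$
(Z-\mathsf L)^{-1}=\begin{pmatrix}0&0\\0&\Pi_{22}\end{pmatrix}+\begin{pmatrix}1\\ \Pi_{12}+\Pi_{22}A\end{pmatrix}(\eta-K)^{-1}\begin{pmatrix}1&\Pi_{12}+A\Pi_{22}\end{pmatrix}. \tag{S5}
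$$

Setting $A=B=0$ shows that $Z^{-1}$ equals $R_0^a$ on block $a$. Let $R^a$ be the limiting $2\times2$ partial trace of (S5) over block $a$, divided by the dimension of that block.

Up to bounded rank, the entries of $\mathsf L$ have covariances given by $t/N$ times the second derivatives of $\Xi$. Apply Gaussian integration by parts to $(Z-\mathsf L)(Z-\mathsf L)^{-1}=1$, order by order in $1/\eta$. This gives the matrix Dyson equation [14] with self-energy $t\,\partial\Xi_R/\partial Q^a$, which is (4). Singular $\Pi_{22}$ follows by continuity.

At $\eta=\infty$ and $R^a=\operatorname{diag}(0,\pi^a_{22})$, the self-energies have only a $11$ entry. The linearization of the right side of (4) then maps the $11$ entries of a perturbation to its $22$ entries and annihilates the rest. It is nilpotent, so the implicit function theorem gives the uniqueness stated in the main text.

The gradient of $\mathcal F$ is obtained by applying $\mathsf M=\binom{\mathsf n'}{\mathsf n}$ to $J(t)$. Thus $\mathsf M\mathsf M^T=\partial\Xi/\partial Q^a$ on block $a$, up to bounded rank. By (S5),

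$$
\Xi_R=\langle\mathsf M^T(Z-\mathsf L)^{-1}\mathsf M\rangle=\langle\mathsf n^T\Pi_{22}\mathsf n\rangle+\langle T^T(\eta-K)^{-1}T\rangle.
$$

Finally, $R$ is analytic above the limiting spectrum of $K$. The combination $R^1_{11}+\alpha R^2_{11}$ is the Stieltjes transform of that spectrum, so it is singular at its top. Hence $R$ continues to all $\eta>0$ exactly when the spectrum is nonpositive. ∎

## III. Correspondence between algorithms and paths

Clearly (B) implies (A). We prove that (A) implies (C) and that (C) implies (B).

### A. Every algorithm traces an admissible path

Take a Lipschitz algorithm that succeeds with probability bounded below along a subsequence of $N$. By averaging, we may fix a seed for each $N$ that keeps this property.

The map $J\mapsto(x,V(x))$ is bounded and Lipschitz on the set where the tensor norms are at most $C$. Extend it to all $J$ by Kirszbraun's theorem and project onto a large ball. Call the result $\hat X$, and set

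$$
X(t)=\mathbb E[\hat X\mid J(t)]+\epsilon\xi,\qquad G_0=\epsilon\xi'.
$$

The blocks of $\xi$ and $\xi'$ are independent uniform unit vectors, known at time zero. The conditional expectation is a Gaussian smoothing of $\hat X$, and $\Sigma$ is its Jacobian. Thus $\|\Sigma\|\le L$ for some constant $L$, and Section II applies.

At each fixed time, $\xi$ is asymptotically orthogonal to the conditional expectation. Likewise $\xi'$ is asymptotically orthogonal to $X$ and $\partial\mathcal H_t(X)$. Therefore $\det S^a(t)\ge\epsilon^4-o(1)$. Also $S^a_{22}(0)=\epsilon^2$.

Write $K=K_+-K_-$ for the positive and negative parts of $K$. For $\eta>0$, use $K=(K_++\eta)-(K_-+\eta)$ in (S2) and complete the square:

$$
\pi\cdot v_N\le\tau(\mathsf n^T\Pi_{22}\mathsf n)+\tau\big(T^T(K_-+\eta)^{-1}T\big)+L^2\tau(K_++\eta). \tag{S6}
$$

The right side no longer contains $\Sigma$. By Lemma 1 and (S1), it converges uniformly to a function $h_\eta(t,S,\pi)$ that is continuous in all three arguments.

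Choose successful realizations along which all the errors above tend to zero, for all rational $t$, $\pi$ and $\eta$. A diagonal argument allows this. By (S3) and the Arzelà–Ascoli theorem, a subsequence of the paths converges to a Lipschitz path of positive definite matrices.

Integrate (S6) over time intervals and pass to the limit. The limiting path obeys $\pi\cdot\dot S\le h_\eta$ almost everywhere, for all $\pi$ and all rational $\eta>0$. When $h$ is finite, $\langle K_+\rangle=0$, and Lemma 2 gives $h_\eta\to h$ as $\eta\downarrow0$. The path is therefore admissible.

Its endpoint is within $O(\epsilon)$ of the limiting Gram matrices of $(x,D^TV)$ and $(V,V)$ at the output. So far we have not used the fact that the output is a minimum.

Now let the output be an $\epsilon$-minimum with energy within $\epsilon$ of $E$. The gradient condition puts the endpoint within $O(\epsilon)$ of (7). The Hessian condition says that the limiting spectrum of $K_0$ has mass at most $\epsilon$ above $\mu+\epsilon$. That spectrum depends continuously on $s$ and has positive mass in every neighborhood of $\lambda$. Hence $\mu\ge\lambda(1,-2E)-o_\epsilon(1)$. Raising $\mu$ by this amount if necessary, and letting $\epsilon\to0$, proves (C).

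### B. Specification of the algorithms

For positive definite $S$, take the frame given by Gram–Schmidt from $(I_aX,I_aG)$. For $t>0$, divide the random matrices in $\mathcal Y$ by $\sqrt t$. A *control* $\theta$ is a finite list of noncommutative polynomials, and it prescribes

$$
\Sigma=\sum_j\theta_j(\mathcal Y)\,\mathsf m_j.
$$

By Lemma 1, the drift (S2) has a limit $v(t,S,\theta)$. These limits have three properties.

*Regularity.* The size $\|\theta\|^2=\langle\Sigma\Sigma^T\rangle=v^1_{11}+v^2_{11}$ does not depend on $t$ or $S$. The coefficients of $K$ and $T$ are polynomial in $\sqrt t$ and in the Cholesky factors of $S$. On compact sets of positive definite $S$ we therefore have

$$
|v(t,S,\theta)-v(t',S',\theta)|\le C(1+\|\theta\|^2)\big(|t-t'|^{1/2}+|S-S'|\big), \tag{S7}
$$

with $C$ independent of $\theta$.

*Convexity.* The set $\mathcal V(t,S)$ of all $v(t,S,\theta)$ is convex. Given $\Sigma_1,\Sigma_2$ and $0<a<1$, take

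$$
\Sigma=a\Sigma_1+(1-a)\Sigma_2+\sqrt{a(1-a)}\,\tilde\Sigma.
$$

Here $\tilde\Sigma$ is $\Sigma_1-\Sigma_2$ with each $\mathsf m_j$ replaced by a fresh auxiliary map into the same block. Then $\Sigma\Sigma^T$ and $\Sigma T^T$ are the corresponding convex combinations, up to bounded rank, and so the velocity is too.

*Completeness.* We claim that $\sup_\theta\pi\cdot v\ge h$. Suppose first that the limiting spectrum of $K$ has a positive part. Choose a polynomial $F$ with $\langle F(K)^2K\rangle>0$, and apply a large multiple of $F(K)$ to auxiliary noise. This makes $\pi\cdot v$ arbitrarily large.

Otherwise take $\Sigma=F(K)T$, where $F$ approximates $(\eta-k)^{-1}$ on the limiting spectrum. For $k\le0$,

$$
\frac{k}{(\eta-k)^2}+\frac2{\eta-k}\ge\frac1{\eta-k}.
$$

So (S2) and (S4) give the claim as $\eta\downarrow0$.

By convexity, completeness and the separating hyperplane theorem, every velocity allowed by (6) lies in the closure of $\mathcal V(t,S)$.

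We now track a given admissible path, in the manner of Filippov [15]. Divide time into cells $[t_k,t_{k+1}]$ of length $\delta$, and use $\Sigma=0$ in the first cell. In a later cell, almost every $\dot S(t)$ is approximated by controls of bounded size, because the path is Lipschitz. By (S7) it lies within $C\sqrt\delta$ of $\mathcal V(t_k,S(t_k))$. By convexity, so does the mean slope over the cell.

Choose $\theta_k$ whose velocity matches that slope to $O(\sqrt\delta)$. The sizes $\|\theta_k\|$ are bounded independently of $\delta$. By (S7) and Grönwall's inequality, the solution of $\dot{\tilde S}=v(t,\tilde S,\theta_k)$ with $\tilde S(0)=S(0)$ stays within $O(\sqrt\delta)$ of $S$.

To turn this into an algorithm, choose deterministic $X(0)$ and $G_0$ with Gram matrices $S(0)$. Take a finer grid of spacing $\delta'$. At each grid point compute $\Sigma$ from the current control, and hold it fixed until the next point. Stop if $S$ leaves a small neighborhood of the path or the bounds of Lemma 1(a) fail.

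Within a fine cell, $X$ and the tensors move by $O(\sqrt{\delta'})$ w.h.p. The drift therefore equals $v(t,S,\theta_k)+O(\sqrt{\delta'})+o(1)$, with constants that depend on the now fixed controls. By (S3) and Grönwall's inequality, the state follows $\tilde S$ w.h.p. to any desired accuracy. Output $x(1)/|x(1)|$.

This output is obtained from finitely many increments of $W$ by tensor contractions, sums, products and Gram–Schmidt steps. Restrict to inputs whose increments have bounded norms and whose states at grid points stay near the path. On this set each operation is Lipschitz with a constant independent of $N$, because the operator norm of a tensor is at most its Euclidean norm.

Write $J(t)=tJ+\text{an independent Brownian bridge}$, and put the bridge and the auxiliary noise in the seed. Kirszbraun extension and projection onto the ball give a Lipschitz algorithm that agrees w.h.p. with the construction.

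Finally, suppose that the path satisfies (C). Then $|G_0|$, $|V-y|$ and $|D^Ty-\mu x|$ are all $O(\sqrt\epsilon)$, and $\mu$ is bounded by Lemma 1(a). So the output has a small gradient and energy near $E$. The inequality $\mu\ge\lambda(1,-2E)$, Lemma 1 and the continuity of $\lambda$ give the Hessian condition. This proves (B) and completes Theorem 1. ∎

## IV. Analysis of the window

### A. The lower edge

The function $\lambda$ is continuous and nondecreasing in $s$, and

$$
(1+\sqrt\alpha)^2f'\le\lambda\le(1+\sqrt\alpha)^2f'+2\sqrt{sf''}.
$$

So (8) has a solution, which is positive for $q>0$. In terms of $e=\sqrt s$ and $\zeta=ez$, the equation reads

$$
e'=\tfrac12r(q,e),\qquad r(q,e)=\frac{\lambda(q,e^2)}e=\min_{0<\zeta<e/f'}\Big[\frac1\zeta+f''\zeta+\frac{\alpha f'}{e-f'\zeta}\Big]. \tag{S8}
$$

Because $r$ decreases with $e$, the distance between two solutions cannot grow. In particular the solution $e_*(q)$ starting from zero is unique.

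**Lemma 3.** *Along the solution of (8), $s_*(1-f'z_*)^2\ge\alpha f$.*

*Proof.* Put $\omega=e-f'\zeta$. The minimizer in (S8) obeys

$$
\omega^2(1-f''\zeta^2)=\alpha f'^2\zeta^2. \tag{S9}
$$

At fixed $q$, both $\omega$ and $e$ increase with $\zeta$ along this relation. We have $\omega^2=\alpha f$ at $\zeta_0^2=f/(f'^2+ff'')$. The claim is thus equivalent to $e_*\ge e_0$, where $e_0=\sqrt{\alpha f}+f'\zeta_0$.

Using $1-f''\zeta_0^2=f'^2\zeta_0^2/f$, we find

$$
\tfrac12r(q,e_0)-e_0'=\frac{1-f''\zeta_0^2-f'(\zeta_0^2)'}{2\zeta_0}=\frac{f'\zeta_0}2\,\big[\log(f'^2+ff'')\big]'\ge0.
$$

So $e_0$ is a subsolution of (S8). Since $e_0(0)=0$ and $r$ decreases with $e$, it stays below $e_*$. ∎

Take an admissible path, and write $q=S^1_{11}$ and $s=S^2_{22}$. The choice $\pi^1=\operatorname{diag}(-1,0)$, $\pi^2=0$ has $h=0$, so $\dot q\ge0$.

Next choose $\pi^1=\operatorname{diag}(-\ell,0)$ and $\pi^2=\operatorname{diag}(0,1)$. At $\eta=0$, Eq. (4) gives $R^1=\operatorname{diag}(z,0)$ and $R^2_{22}=(1-tf'z)^{-1}$, where $\ell$ equals the bracket below. Then (6) reads

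$$
\dot s\le\Big[\frac1z+tsf''z+\frac{\alpha tf'}{1-tf'z}\Big]\dot q+sf'z+\frac{\alpha f}{1-tf'z}. \tag{S10}
$$

This holds for $z$ up to the minimizer of the bracket. It then holds for all $0<z<1/(tf')$, because the right side increases beyond that point.

The coefficients in (S10) increase with $t$ and $q$. We may therefore evaluate them at $\tilde t=t+\delta$ and $\tilde q=q+\delta$. Choose $z=z_*/\tilde t$, where $z_*$ is the minimizer at $(\tilde q,s_*(\tilde q))$. Equation (8) and Lemma 3 show that $\Delta=s-\tilde t\,s_*(\tilde q)$ obeys

$$
\dot\Delta\le\big(f''z_*\dot q+f'z_*/\tilde t\big)\Delta.
$$

If $s(0)<\delta s_*(\delta)$, then $\Delta$ starts negative and stays negative. Apply this to the paths of Section III A, letting $\epsilon\to0$ and then $\delta\to0$. Every Lipschitz algorithm has $|V|^2\le s_*(1)+o(1)$ w.h.p. Section IV C shows that this value is attained at minima, which will complete Theorem 2(i).

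### B. The upper edge

The function

$$
\tilde V(x)=cDx-V=\sum_p(cp-1)\sqrt{f_p}\,J_p[x^{\otimes p}]
$$

is an instance of the model with covariance $f^{[c]}$. A Lipschitz algorithm for $V$ is also one for $\tilde V$: signs are absorbed into $J$, and any tensor with zero coefficient joins the seed. Section IV A therefore gives $|\tilde V|\le e_*[f^{[c]}]+o(1)$ at its output. With $e=|V|$,

$$
c\mu-e^2=V\cdot\tilde V\le e\,e_*[f^{[c]}]+o(1).
$$

At an $\epsilon$-minimum, $\mu\ge\lambda(1,e^2)-o_\epsilon(1)$. This proves (9).

For $f\propto q^p$, scaling in (S8) gives $e_*(q)=e_*(1)q^{p/2}$ and $r(1,e_*(1))=p\,e_*(1)$. With $c=1/p$, Eq. (9) becomes $r(1,e)\le pe$, which forces $e\ge e_*(1)$. So the window of a monomial contains at most the one energy $-e_*[f]^2/2$.

### C. Construction of optimal and suboptimal minima

We now hold $J$ fixed and move by $dx=\Theta\,dW$, using only auxiliary noise. Define the residual

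$$
\rho=D^TV-\lambda(q,s)\,x.
$$

A point of the sphere with small $\rho$ is an approximate minimum. It is also marginal, since $\mu\approx\lambda$.

Let $K_\rho$ be the derivative of $K_0$ along $\rho$. Up to $O(1/N)$, Itô's formula gives the drifts

$$
\dot q=\tau(\Theta^T\Theta),\qquad \dot s=\tau(\Theta^TK_0\Theta),
$$

$$
\frac{d}{dt}|\rho|^2=\tau\big(\Theta^T[(\lambda-K_0)^2+K_\rho]\Theta\big)-2(x\cdot\rho)(\lambda_q\dot q+\lambda_s\dot s). \tag{S11}
$$

Subscripts on $\lambda$ and $\Lambda$ denote partial derivatives. The martingale parts vanish as in (S3).

Each $\Theta$ below is bounded and Lipschitz in operator norm as a function of $(J,x)$. The discretization of Section III B therefore turns it into a Lipschitz algorithm. We divide $\Theta$ by $\tau(\Theta^T\Theta)^{1/2}$ so that $q$ serves as time. All estimates are uniform on compact sets with $q>0$.

**The edge step.** Let $\mathcal R_\eta=(\lambda+\eta-K_0)^{-1}$, cut off smoothly outside the limiting spectrum. Resolvent-weighted steps of this kind were used in Ref. [16]. Let $z_\eta<z_*$ solve $\Lambda=\lambda+\eta$. Strict convexity of $\Lambda$ gives

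$$
m_\eta:=\langle\mathcal R_\eta^2\rangle=\frac1{|\Lambda_z(z_\eta)|}\asymp\eta^{-1/2}.
$$

Take $\Theta_0=\mathcal R_{\eta'}/\sqrt{m_{\eta'}}$ with $\eta'$ small. Then $\langle\Theta_0^2\rangle=1$ and $\langle\Theta_0^2(\lambda-K_0)^2\rangle\le1/m_{\eta'}\to0$, so $\dot s\to\lambda$.

The cut-off trace $\tau(\ell-K_0(x))^{-1}$ converges uniformly in $x$ and has bounded second derivatives. Its first derivatives therefore converge as well. Differentiating $\ell=\Lambda(z;q,s)$ along $\rho$ at fixed $\ell$ gives

$$
\langle\Theta_0^2K_\rho\rangle=2\Lambda_q\,x\cdot\rho+2\Lambda_s\,(D^TV)\cdot\rho,
$$

evaluated at $z_{\eta'}$. The same argument, applied to a rescaling of the term $D^TD$, gives

$$
w:=\langle\Theta_0^2D^TD\rangle=\frac{\alpha f'}{(1-f'z_{\eta'})^2}\ge\alpha f'.
$$

As $\eta'\to0$, we have $\Lambda_q\to\lambda_q$ and $\Lambda_s\to\lambda_s$. Equation (S11) then reduces to

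$$
\frac{d}{dq}|\rho|^2=2\lambda_s|\rho|^2,\qquad\lambda_s=f''z_*\le f''/f'. \tag{S12}
$$

Start at a fixed point with small $|x|^2=q_0$, and let $p$ be the lowest degree in $f$. Lemma 1(a) gives $|\rho|\le Cq_0^{p-1/2}$ there, while $f'(q_0)\asymp q_0^{p-1}$. By (S12), $|\rho|$ grows by at most the factor $f'(1)/f'(q_0)$. It therefore remains $O(\sqrt{q_0})$.

Meanwhile $s$ follows the differential equation in (8), and converges to $s_*$ as $q_0\to0$. Running to $q=1$ shows that $-e_*[f]^2/2\in\mathcal W$. This completes Theorem 2(i) and the monomial case of (iii).

**The correcting step.** Now let $f$ have at least two terms, and let $q\ge1/2$. Define

$$
Y=\partial\partial V[\rho]-\frac{f''}{f'}(x\cdot\rho)\,D.
$$

Apply Lemma 1 with a frame whose span contains $x,\rho$ and $V,D\rho$. In limiting traces, $Y$ is a Gaussian $M\times N$ matrix independent of $D$ and of all $N\times N$ contractions. Its entries have variance $\gamma/N$, where

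$$
\gamma=f''|\rho|^2+\Big(f'''-\frac{f''^2}{f'}\Big)(x\cdot\rho)^2\ge|\rho|^2\min\Big\{f'',\ f'\Big(\frac{qf''}{f'}\Big)'\Big\}.
$$

The minimum is strictly positive. Indeed, $q(qf''/f')'$ is the variance of $p$ under weights proportional to $pf_pq^p$. This is the only place where we use that $f$ is mixed.

For a small constant $b$, take

$$
\Theta=\Theta_0+\Theta_1,\qquad\Theta_1=-b\,\mathcal R_\eta^2\,Y^TD\,\Theta_0.
$$

We have $K_\rho=D^TY+Y^TD$ plus terms independent of $Y$, and traces odd in $Y$ vanish. So the only cross term in (S11) that survives is

$$
2\langle\Theta_0K_\rho\Theta_1\rangle=-2b\gamma w\,m_\eta.
$$

The terms quadratic in $\Theta_1$ satisfy

$$
\langle\Theta_1^T(\lambda-K_0)^2\Theta_1\rangle\le b^2\gamma w\,m_\eta,\qquad
\langle\Theta_1^T\Theta_1\rangle\le b^2\gamma w\,m_\eta/\eta^2.
$$

All other quadratic terms in (S11) are at most $C|\rho|\langle\Theta_1^T\Theta_1\rangle$.

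Suppose that $|\rho|\le2\eta^2$. We can then fix $b$, independently of $\eta$ and $\eta'$, so that the quadratic terms cancel at most half of the cross term. Also $1\le\langle\Theta^T\Theta\rangle\le2$ for small $\eta$. For small $\eta$, and up to an error that vanishes with $\eta'$, we obtain

$$
\frac d{dq}|\rho|^2\le-\frac{|\rho|^2}{C\sqrt\eta}.
$$

Thus $|\rho|\le\eta^2$ improves to $|\rho|\le(\eta/2)^2$ within a $q$-interval of length $O(\sqrt\eta)$. Halve $\eta$ and repeat. The lengths form a geometric series. A residual below $\eta_0^2$ is therefore reduced to any tolerance in finitely many stages, of total length $O(\sqrt{\eta_0})$.

**A suboptimal minimum.** Fix a small $\sigma>0$ and proceed in four phases.

1. Use the edge step up to $q=1/2$.
2. Use $\Theta=1$ for a $q$-interval of length $\sigma$. Here $\dot s=\alpha f'\le\lambda-f'$, so $s$ falls behind $s_*$ by at least $f'(1/2)\sigma$. By (S11), the residual becomes at most $O(\sqrt\sigma)$.
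3. Use correcting steps to reduce the residual to an arbitrary tolerance. This takes a length $O(\sigma^{1/8})$ whatever the tolerance, so it ends before $q=1$.
4. Use the edge step up to $q=1$. By (S12), the residual grows by only a bounded factor.

In every phase $ds/dq\le\lambda(q,s)$, and $\lambda$ is nondecreasing in $s$. The deficit $s_*-s$ therefore never shrinks.

For every $\epsilon$ we thus obtain, w.h.p., a marginal $\epsilon$-minimum with energy at least $E_-+\frac12f'(1/2)\sigma-\epsilon$. These energies lie in a bounded interval. For each $\epsilon$, some subinterval of length $\epsilon$ is then hit with probability not tending to zero. Any accumulation point of these subintervals as $\epsilon\to0$ satisfies (A). Hence $E_+>E_-$, which completes Theorem 2. ∎

### D. The linear–quadratic family

For $f=\kappa q+(1-\kappa)q^2$, the second derivative $f''$ is constant. Put $u^2=1-f''\zeta^2$. Equations (S8) and (S9) give

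$$
e=f'\sqrt{\frac{1-u^2}{f''}}\Big(1+\frac{\sqrt\alpha}u\Big),\qquad
r=\sqrt{f''}\;\frac{2-u^2+\sqrt\alpha\,u}{\sqrt{1-u^2}}.
$$

The equation $e'=r/2$ then separates:

$$
d\log f'=-\frac{2(u^3+\sqrt\alpha)\,du}{u\,(u^3+3\sqrt\alpha\,u^2-2\sqrt\alpha)}.
$$

At $q=0$ we have $f'=\kappa$ and $u=1$, and at $q=1$ we have $f'=2-\kappa$. This gives (10).

To prove (11), let $e_2=e_*[q^2]$. The function $e_2f'(q)/(2\sqrt{1-\kappa})$ solves the differential equation (S8) and starts above zero. Hence

$$
e_*[f]\le e_2\,\frac{1-\kappa/2}{\sqrt{1-\kappa}}=e_2+O(\kappa^2).
$$

In the other direction, (9) with $c=1$ reads

$$
r(1,e)-e\le\sqrt{1-\kappa}\;e_2.
$$

At $\kappa=0$ this is an equality for $e=e_2$. The left side is smooth in $(\kappa,e)$, and its derivative in $e$ is below $-1$. Every energy in the window therefore has $e\ge e_2-O(\kappa)$. Together with Theorem 2(iii), these two bounds prove (11).
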